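\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[arrow,matrix]{xy}

\title[A short proof of Ladkani's factorization theorem]
{A short proof of Ladkani's theorem on the factorization of Serre functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}

\newcommand{\ten}{\otimes}
\newcommand{\tenl}{\stackrel{\mathbf{L}}{\otimes}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gL}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dA}{\cD^b(A)}
\newcommand{\dgL}{\cD^b(\gL)}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

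\begin{abstract}
We give a short proof of Ladkani's theorem that tensoring with the dual of
a triangular bimodule over a triangular algebra lifts, up to shift, to a
product of reflection-like functors over the trivial extension. The Serre
functor is a special case.

The proof rests on a single cancellation in a three-term complex. It shows
that the functors carry each member of an explicit sequence of two-term
complexes of bimodules to the next one.
\end{abstract}

\maketitle

\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

To categorify an identity between matrices is to find an isomorphism of
functors which induces it on Grothendieck groups. Sometimes a proof of the
identity can be lifted along with its statement. In this note we do so for
the identity categorified by Ladkani in~\cite{Ladkani}. The outcome is a
simpler proof of his main theorem, in its full generality and with the
same functors.

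\subsection{The matrix identity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{ssec:identity}

Let $B$ be an $n \times n$ matrix over a commutative ring. Write
$B = B_+ + B_-^{\tr}$, where $B_+$ is the upper unitriangular matrix that
agrees with $B$ above the diagonal. Let $E_i$ be the matrix unit at
position $(i,i)$, and put $r_i^B = I - E_i B$.

\begin{prop} \label{p:linalg}
With this notation,
\begin{equation} \label{e:prod}
r_1^B \, r_2^B \cdots r_n^B = - B_+^{-1} B_-^{\tr} .
\end{equation}
\end{prop}

The identity goes back to Coxeter~\cite{Coxeter} and to an exercise
in~\cite[Ch.~V, \S6]{Bourbaki}; see also Howlett~\cite{Howlett} and
Coleman~\cite{Coleman}. Our model is the following elementary
verification, which changes one row at a time. For $0 \leq i \leq n$ put
\[
Y_i = B_+ - (E_1 + \dots + E_i) B .
\]
The $i$-th column of $Y_{i-1}$ is the $i$-th unit vector, so
\begin{equation} \label{e:step}
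Y_{i-1} \, r_i^B = Y_{i-1} - Y_{i-1} E_i B = Y_{i-1} - E_i B = Y_i .
\end{equation}
As $Y_0 = B_+$ and $Y_n = -B_-^{\tr}$, this proves~\eqref{e:prod}.

\subsection{Ladkani's categorical interpretation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Algebras, modules and bimodules are finite dimensional over an arbitrary
field $k$. We write $\ten$ for $\ten_k$ and $D$ for $\Hom_k(-,k)$. The
bounded derived category of right modules over an algebra $A$ is $\dA$,
and $\per A \subseteq \dA$ consists of the objects isomorphic to bounded
complexes of projectives.

Let $1 = e_1 + \dots + e_n$ be a decomposition of the unit of $A$ into
orthogonal idempotents. An $A$-$A$-bimodule $M$ is \emph{triangular} if
$e_i M e_j = 0$ whenever $i > j$. The algebra $A$ is \emph{triangular} if
it is so as a bimodule and each $e_i A e_i$ is one-dimensional. In that
case the radical of $e_i A$ has composition factors only at vertices
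$j > i$, so descending induction on $i$ shows that $A$ has finite global
dimension. Thus $\dA = \per A$.

The \emph{trivial extension} $\gL = A \ltimes DM$ is the algebra
$A \oplus DM$ in which $A$ is a subalgebra and the bimodule $DM$ is an
ideal of square zero. It acts on $A$ from both sides through the
projection $\pi : \gL \to A$. For triangular $A$, the quotient of $\gL$ by
its radical is $k^n$, and the indecomposable projective $\gL$-modules are
the $P_i = e_i \gL$. Following~\cite{Ladkani}, we use the basis
$\eps_s = [P_{n+1-s}]$, $1 \leq s \leq n$, of $K_0(\per \gL)$, and the
\emph{Cartan matrix}
\[
(C_{\gL})_{st} = \dim_k e_{n+1-t} \, \gL \, e_{n+1-s} .
\]

\begin{theorem}[{\cite[Theorem~1.2]{Ladkani}}] \label{t:main}
Suppose that the algebra $A$ and the bimodule $M$ are triangular with
respect to $e_1, \dots, e_n$, and let $\gL = A \ltimes DM$. There are
triangulated endofunctors $R_1, \dots, R_n$ of $\dgL$ which preserve
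$\per \gL$ and have the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
In the basis $\eps_1, \dots, \eps_n$, the functor $R_i$ acts on
$K_0(\per \gL)$ by the matrix $r^{C_{\gL}}_{n+1-i}$.
\item
Up to isomorphism of triangulated functors, both of the squares
\[
\xymatrix@C=6pc{
{\per \gL} \ar[r]^{R_n \cdots R_2 R_1} \ar[d]_{- \tenl_{\gL} A_A} &
{\per \gL} \ar[d]^{- \tenl_{\gL} A_A} \\
{\dA} \ar[r]^{- \tenl_A DM[1]} & {\dA}
}
\]
and
\[
\xymatrix@C=6pc{
{\dA} \ar[r]^{- \tenl_A DM[1]} \ar[d]_{- \ten_A A_{\gL}} &
{\dA} \ar[d]^{- \ten_A A_{\gL}} \\
{\dgL} \ar[r]^{R_n \cdots R_2 R_1} & {\dgL}
}
\]
are commutative.
\end{enumerate}
\end{theorem}

\subsection{The case of Serre functors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For an algebra of finite global dimension, $\nu_A = - \tenl_A DA$ is the
Serre functor of $\dA$, see~\cite{Happel}. It appears in the theorem when
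$M = A$.

\begin{cor}[{\cite[Corollary~1.3]{Ladkani}}] \label{c:Serre}
Let $A$ be triangular, $\gL = A \ltimes DA$ and $B = C_A + C_A^{\tr}$.
Then the $R_i$ can be chosen to be autoequivalences of $\dgL$ and of
$\per \gL$. They act on $K_0(\per \gL)$ by the reflections $r^B_{n+1-i}$,
and the two squares above commute, their horizontal functor on $\dA$ being
$\nu_A[1]$.
\end{cor}

\subsection{On the proof}
%%%%%%%%%%%%%%%%%%%%%%%%%

As in~\cite{Ladkani}, the functor $R_i$ sends a complex $X$ to the cone of
the multiplication $X e_i \ten e_i \gL \to X$. In particular it fixes $X$
when $X e_i = 0$. This makes it easy to follow the $\gL$-module $e_j A$
through the composition. It is fixed by $R_1, \dots, R_{j-1}$; the functor
$R_j$ turns it into $(e_j \gL \to e_j A) \simeq e_j DM[1]$; and the latter
is fixed by $R_{j+1}, \dots, R_n$.

Such a calculation concerns objects only. For an isomorphism of functors
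one must also keep track of the left action of $A$ on
$\bigoplus_j e_j A$. Our observation is that the direct sum of the $n$
complexes reached after $i$ steps,
\[
X_i = \bigl( (e_1 + \dots + e_i) \gL \xrightarrow{\pi} A \bigr) ,
\]
is already a complex of $A$-$\gL$-bimodules, and that multiplication in
$\gL$ gives a bimodule quasi-isomorphism $R_i(X_{i-1}) \to X_i$. This is
Lemma~\ref{l:step}, the counterpart of~\eqref{e:step}. The theorem follows
from it because $X_0 = A$ and $X_n \simeq DM[1]$. The complete proof
occupies Sections~\ref{ssec:functors}--\ref{ssec:proof} and uses only the
basic properties of tensor products of complexes.

\subsection{Previous work}
%%%%%%%%%%%%%%%%%%%%%%%%%%

The theorem, the choice of the $R_i$, and the reduction of part~(b) to two
isomorphisms in derived categories of bimodules are all due to Ladkani.
The functors themselves appear earlier in the work of Rouquier and
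Zimmermann~\cite{RZ} and of Hoshino and Kato~\cite{HK}, and they are
instances of the twists of Seidel and Thomas~\cite{ST}. For quivers, an
older interpretation of~\eqref{e:prod} is Gabriel's
comparison~\cite{Gabriel} of the Auslander--Reiten translation with the
Coxeter functor of~\cite{BGP}.

The only earlier proof of Theorem~\ref{t:main} known to us is the one
in~\cite{Ladkani}. The step in it closest to our argument is the proof
of~\cite[Proposition~2.7]{Ladkani}, where the above calculation on objects
is made for $M = 0$. The idea of merging consecutive twists into a single
cone is known for spherical functors, from the work of Kuznetsov
(see~\cite[Theorem~11]{AA}), Halpern-Leistner and
Shipman~\cite[Theorem~4.14]{HLS} and Barbacovi~\cite{Barbacovi}. We return
to both points in Section~\ref{sec:discussion}.

\section{Proof of the theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the hypotheses of Theorem~\ref{t:main}. Two-term complexes are
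placed in degrees $-1$ and $0$. The letter $m$ denotes the multiplication
$\gL \ten \gL \to \gL$ and its restrictions. The differential of a tensor
product of complexes is $d(x \ten y) = dx \ten y + (-1)^{|x|} x \ten dy$.

\subsection{The functors $R_i$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{ssec:functors}

For $1 \leq i \leq n$ put
\[
T_i = \bigl( \gL e_i \ten e_i \gL \xrightarrow{m} \gL \bigr) ,
\qquad
R_i = - \ten_{\gL} T_i .
\]
Both terms of $T_i$ are $\gL$-$\gL$-bimodules which are projective on each
side. Hence $- \ten_{\gL} T_i$ preserves quasi-isomorphisms, and it
preserves bounded complexes of projectives. So $R_i$ is a triangulated
endofunctor of $\dgL$ preserving $\per \gL$, and
\[
R_n \cdots R_2 R_1 = - \ten_{\gL} T , \qquad \text{where }
T = T_1 \ten_{\gL} T_2 \ten_{\gL} \dots \ten_{\gL} T_n .
\]

\subsection{The intermediate complexes $X_i$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

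Let $U_i = (e_1 + \dots + e_i) \gL$, so that $U_0 = 0$ and $U_n = \gL$.
For $j < i$ we have $e_j (DM) e_i \simeq D(e_i M e_j) = 0$, that is,
$e_j \gL e_i = e_j A e_i$. Together with the triangularity of $A$, this
gives the equality of subspaces of $\gL$
\begin{equation} \label{e:column}
A e_i = U_{i-1} e_i \oplus k e_i \qquad (1 \leq i \leq n).
\end{equation}
In particular $A e_j \subseteq U_i$ for $j \leq i$, whence
$A U_i \subseteq U_i$. Therefore
\[
X_i = \bigl( U_i \xrightarrow{\pi} A \bigr) \qquad (0 \leq i \leq n)
\]
is a complex of $A$-$\gL$-bimodules.

\begin{lemma} \label{l:step}
For $1 \leq i \leq n$ there is a quasi-isomorphism
$X_{i-1} \ten_{\gL} T_i \to X_i$ of complexes of $A$-$\gL$-bimodules.
\end{lemma}

\begin{proof}
Write $e = e_i$ and $U = U_{i-1}$. By~\eqref{e:column}, the map
$\pi : Ue \to Ae$ is the inclusion. So $X_{i-1} \ten_{\gL} T_i$ is the top
row, and $X_i$ is the bottom row, of the commutative diagram of
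$A$-$\gL$-bimodules
\[
\xymatrix@C=3pc{
{Ue \ten e\gL} \ar[r]^-{\partial} \ar[d] &
{U \oplus (Ae \ten e\gL)} \ar[r]^-{\pi q} \ar[d]^{q} &
A \ar@{=}[d] \\
0 \ar[r] & {U_i} \ar[r]^-{\pi} & A
}
\]
in which $\partial(z) = (-m(z), z)$ and $q(u,y) = u + m(y)$.

By~\eqref{e:column} again, each $y \in Ae \ten e\gL$ is uniquely of the
form $z + e \ten \lambda$ with $z \in Ue \ten e\gL$ and
$\lambda \in e\gL$. With respect to the decomposition of vector spaces
$U_i = U \oplus e\gL$, we then have
\[
q(u, z + e \ten \lambda) = \bigl( u + m(z), \, \lambda \bigr) .
\]
Thus $q$ is surjective and its kernel is the image of $\partial$. Since
$\partial$ is injective, the vertical arrows form a surjective morphism of
complexes with acyclic kernel.
\end{proof}

\begin{cor} \label{c:qis}
There are quasi-isomorphisms
\begin{align}
\label{e:AT}
A \ten_{\gL} T & \longrightarrow
\bigl( \gL \xrightarrow{\pi} A \bigr) \longleftarrow DM[1] , \\
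\label{e:TA}
T \ten_{\gL} A & \longrightarrow
\bigl( \gL \xrightarrow{\pi} A \bigr) \longleftarrow DM[1]
\end{align}
of complexes of $A$-$\gL$-bimodules and of $\gL$-$A$-bimodules,
respectively.
\end{cor}

\begin{proof}
The arrows on the right are given by the inclusion of $DM = \ker \pi$.
Tensor the $i$-th map of the lemma on the right with $T_{i+1}, \dots, T_n$
and compose the $n$ resulting quasi-isomorphisms. As $X_0 = A$ and
$X_n = (\gL \to A)$, this gives~\eqref{e:AT}.

The algebra $A^{\op}$, and $M$ as a bimodule over it, are triangular with
respect to $e_n, \dots, e_1$, and $A^{\op} \ltimes DM = \gL^{\op}$.
Exchanging left and right identifies the two-term complex attached to
$e_i$ over $\gL^{\op}$ with $T_i$, and reverses the order of the factors
in a tensor product (with the usual signs). Hence~\eqref{e:TA} is the
statement~\eqref{e:AT} for $\gL^{\op}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
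%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{ssec:proof}

(a) The complex $R_i(P_j) = (e_j \gL e_i \ten P_i \to P_j)$ has class
$[P_j] - (\dim_k e_j \gL e_i) [P_i]$. With $s = n+1-i$ and $t = n+1-j$,
this says that $R_i$ sends $\eps_t$ to $\eps_t - (C_{\gL})_{st} \eps_s$,
which is the $t$-th column of $r_s^{C_{\gL}}$.

(b) Identify $\per \gL$ and $\dA = \per A$ with the homotopy categories of
bounded complexes of projectives. Let $P$ and $Q$ be such complexes over
$\gL$ and $A$, respectively. The functors $P \ten_{\gL} -$ and
$Q \ten_A -$ preserve quasi-isomorphisms. Applying the first
to~\eqref{e:TA} and the second to~\eqref{e:AT}, we get
\begin{align*}
(P \ten_{\gL} T) \ten_{\gL} A &\simeq P \ten_{\gL} DM[1]
= (P \ten_{\gL} A) \ten_A DM[1] && \text{in } \dA , \\
(Q \ten_A A_{\gL}) \ten_{\gL} T &\simeq Q \ten_A DM[1]
= (Q \ten_A DM[1]) \ten_A A_{\gL} && \text{in } \dgL .
\end{align*}
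The equalities hold because $(DM)^2 = 0$, so that $\gL$ acts on both sides
of $DM$ through $\pi$. Since $P$, $P \ten_{\gL} T$, $P \ten_{\gL} A$ and
$Q$ are bounded complexes of projectives, the outer terms compute the
derived functors in the first and in the second square. The isomorphisms
are induced by fixed morphisms of complexes of bimodules, so they are
natural in $P$ and $Q$ and compatible with the shift. \qed

\subsection{Decategorification}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Although it is not needed for the theorem, we explain how the proof
reduces to that of Section~\ref{ssec:identity}. For a bounded complex $X$
of $A$-$\gL$-bimodules, let $\chi(X)$ be the matrix with entries
\[
\chi(X)_{st} = \sum_p (-1)^p \dim_k e_s X^p e_t ,
\]
and take $B = \chi(\gL)$. The definitions give
\[
\chi(A) = B_+ , \qquad \chi(X_i) = Y_i , \qquad
\chi(X \ten_{\gL} T_i) = \chi(X) \, r_i^B .
\]
Under $\chi$, the equality~\eqref{e:column} becomes the assertion that the
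$i$-th column of $Y_{i-1}$ is the $i$-th unit vector, Lemma~\ref{l:step}
becomes~\eqref{e:step}, and~\eqref{e:AT} becomes~\eqref{e:prod}. For
$\gL^{\op}$ with the idempotents in reverse order, the matrix $B$ is
$C_{\gL}$. Thus~\eqref{e:TA} becomes~\eqref{e:prod} for the Cartan matrix
of $\gL$.

\subsection{Proof of Corollary~\ref{c:Serre}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take $M = A$. Then $C_{\gL} = C_A + C_A^{\tr}$, and Theorem~\ref{t:main}
gives everything except the invertibility of the $R_i$. For this we quote
the same result as~\cite{Ladkani} does: if $\Gamma$ is a finite
dimensional symmetric algebra and $e$ is an idempotent with
$e \Gamma e \simeq k[x]/(x^2)$, then $\Gamma e \ten e \Gamma \to \Gamma$
is a two-sided tilting complex, so that tensoring with it is an
autoequivalence of $\cD^b(\Gamma)$ and of $\per \Gamma$
(\cite[Remark~4.3]{HK}; compare~\cite[Theorem~4.1]{RZ}). The algebra
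$A \ltimes DA$ is symmetric, with symmetrizing form
$(a,\mu) \mapsto \mu(1)$, and its corner at $e_i$ is
$k \ltimes Dk \simeq k[x]/(x^2)$. \qed

\section{Discussion and Comparison}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sec:discussion}

\subsection{Ladkani's argument}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In~\cite{Ladkani}, the isomorphisms of Corollary~\ref{c:qis} are reached
in three stages.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
The product $T$ is computed by induction. It is a complex of bar type,
with one summand for each of the $2^n$ subsets of $\{1, \dots, n\}$ and
with alternating sums as differentials \cite[Lemma~2.3]{Ladkani}.
\item
The case $M = 0$ is settled separately. The analogous complex $T^A$ over
$A$ is shown to be acyclic, and then contractible on each side
\cite[Lemma~2.6 and Proposition~2.7]{Ladkani}.
\item
The formulas of~(i) are used to compare the terms and differentials of
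$\gL \ten_A T^A$ and $T \ten_{\gL} A$, and likewise on the other side.
This produces short exact sequences of complexes, to which~(ii) is applied
\cite[Proposition~2.13 and Corollary~2.14]{Ladkani}.
\end{enumerate}

\subsection{Comparison}
%%%%%%%%%%%%%%%%%%%%%%%

\subsubsection{The size of the complexes}
Lemma~\ref{l:step} takes the place of all three stages. We apply the
factors $T_i$ to $A$ one at a time, and after each of them we discard a
contractible subcomplex, in the familiar manner of Gaussian elimination.
As a result the terms and differentials of $T$ are never needed, and no
complex with more than three terms is written down, however large $n$ is.

\subsubsection{The case $M = 0$}
The auxiliary complex $T^A$, which amounts to a projective bimodule
resolution of $A$, plays no role in our proof. Its acyclicity is now a
consequence, being the case $M = 0$ of~\eqref{e:AT}.

\subsubsection{Partial products}
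The lemma also describes every intermediate composition. By the argument
of Section~\ref{ssec:proof}, there is an isomorphism
\[
R_i \cdots R_1 (- \ten_A A_{\gL}) \simeq - \tenl_A X_i
\]
of functors from $\dA$ to $\dgL$. With $f = e_1 + \dots + e_i$, the
cohomology of $X_i$ is $f (DM)$ in degree $-1$ and $A/fA$ in degree $0$.

\subsubsection{Twists and semiorthogonal decompositions}
The results of~\cite{AA,HLS,Barbacovi} identify, under suitable
hypotheses, the twist of a spherical functor with the composition of the
twists along the components of a semiorthogonal decomposition of its
source. Our complexes fit this pattern. Indeed $Af = fAf$, so $X_i$ is the
cone of the action map $Af \ten_{fAf} f\gL \to A$, which is the value at
$A$ of the twist of $- \tenl_{fAf} f\gL$.

As stated, those results do not cover Theorem~\ref{t:main}, where the
$R_i$ need not be invertible; for $M = 0$ one has $R_i(P_i) \simeq 0$. A
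proof along their lines would first construct the twists of the functors
$- \tenl_{fAf} f\gL$, using bimodule resolutions or a dg enhancement,
then prove the composition formula for them, and finally evaluate it at
$A$. By evaluating at $A$ from the start, we are left with the right
ideals $f\gL$ and the equality~\eqref{e:column}.

\begin{thebibliography}{99}

\bibitem{AA}
N.~Addington and P.~S. Aspinwall, \emph{Categories of massless D-branes
and del Pezzo surfaces}, J. High Energy Phys. (2013), no.~7, 176;
arXiv:1305.5767.

\bibitem{Barbacovi}
F.~Barbacovi, \emph{On the composition of two spherical twists},
arXiv:2006.06016.

\bibitem{BGP}
I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev, \emph{Coxeter functors
and Gabriel's theorem}, Russian Math. Surveys \textbf{28} (1973), no.~2,
17--32.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6}, Springer,
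Berlin, 2002.

\bibitem{Coleman}
A.~J. Coleman, \emph{Killing and the Coxeter transformation of Kac--Moody
algebras}, Invent. Math. \textbf{95} (1989), 447--477.

\bibitem{Coxeter}
H.~S.~M. Coxeter, \emph{The product of the generators of a finite group
generated by reflections}, Duke Math. J. \textbf{18} (1951), 765--782.

\bibitem{Gabriel}
P.~Gabriel, \emph{Auslander--Reiten sequences and representation-finite
algebras}, Representation theory I, Lecture Notes in Math., vol.~831,
Springer, Berlin, 1980, pp.~1--71.

\bibitem{HLS}
D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived
categories via geometric invariant theory}, Adv. Math. \textbf{303}
(2016), 1264--1299; arXiv:1303.5531.

\bibitem{Happel}
D.~Happel, \emph{Triangulated categories in the representation theory of
finite-dimensional algebras}, London Math. Soc. Lecture Note Ser.,
vol.~119, Cambridge University Press, 1988.

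\bibitem{HK}
M.~Hoshino and Y.~Kato, \emph{Tilting complexes defined by idempotents},
Comm. Algebra \textbf{30} (2002), 83--100.

\bibitem{Howlett}
R.~B. Howlett, \emph{Coxeter groups and $M$-matrices}, Bull. London Math.
Soc. \textbf{14} (1982), 137--141.

\bibitem{Ladkani}
S.~Ladkani, \emph{Categorification of a linear algebra identity and
factorization of Serre functors}, Math. Z. \textbf{285} (2017), 879--896.
Our citations and comparisons refer to the version arXiv:0908.1218.

\bibitem{RZ}
R.~Rouquier and A.~Zimmermann, \emph{Picard groups for derived module
categories}, Proc. London Math. Soc. (3) \textbf{87} (2003), 197--225.

\bibitem{ST}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories
of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\end{thebibliography}

\end{document}
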